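\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\ws}{\omega_{\rm s}}
\newcommand{\Ts}{T_{\rm s}}

\begin{document}
\title{Optimal Sensitivity of a Floquet Engineered Optical Lattice Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much Fisher information the Floquet bands of a modulated optical lattice clock can carry simultaneously. Low order bands are known to retain the sensitivity of undriven Rabi spectroscopy. We prove that, for every modulation and temperature, $N$ bands carry on average no more information than a single optimally controlled line whose Rabi frequency is smaller by $\sqrt N$ and whose probe time is longer by at most eight driving periods. The bound has a closed form and does not use the resolved sideband approximation. A periodic chirp with $\pi$ phase steps reaches it on every band, asymptotically in $N$. This holds for any pulse area at zero temperature, and for areas up to $\pi\sqrt N$ at any temperature. With amplitude modulation at fixed mean power the bound is reached for each $N$. At zero temperature, all bands can exceed the Rabi optimum together precisely when the area exceeds $\pi\sqrt N$, with a gain that approaches $\pi^2/4$.
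\end{abstract}
\maketitle

Periodic driving is a standard way to design the Hamiltonian of an atomic gas \cite{Eckardt}. Yin \textit{et al.} applied this Floquet engineering to the internal states of a $^{87}$Sr optical lattice clock (OLC) \cite{Yin}. They split the clock line into Floquet bands (FBs), measured the Fisher information (FI) of each, and found that the low order FBs are about as sensitive as the undriven line. Later works added amplitude modulation \cite{Lu}, narrowed the spectrum of a shallow lattice \cite{Shallow}, studied Rabi and Ramsey spectra between the integer bands \cite{OuYang}, and used the FBs for vibration sensing \cite{Vibration}. In the theory of Ref.~\cite{Yin} each FB is a Rabi line with a rescaled coupling, so none can improve on the best undriven line. To our knowledge, the best sensitivity that a given number of FBs can share has not been determined.

In this work, we solve this problem asymptotically within the model of Ref.~\cite{Yin}. The closest earlier results concern a single line. Ramsey's method \cite{Ramsey} approaches the FI $T^2$ in a probe time $T$, and optimal control with a bounded Rabi frequency has been studied for the FI \cite{Ansel} and for the signal slope \cite{Herb,Lin}. Trade-offs with bandwidth are known for the different task of sensing an oscillating field \cite{Polloreno}, where $N$ candidate frequencies require a time of order $\sqrt N$ \cite{Chen}. Parseval's identity suggests the same scaling for the clock. It gives no bound, however, when the bands overlap and the atoms are strongly driven.

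We first prove a sum rule for the Rabi spectrum that holds at any driving strength. From it we obtain an upper bound on the FI of $N$ bands for all modulations, periodic or not. We then construct a modulation that meets the bound, including its full dependence on the pulse area. Finally we evaluate the result for the parameters of Ref.~\cite{Yin}. The work is analytical, and complete proofs are given in the Supplementary Material.

\textit{Model.} We set $\hbar=1$. A modulation $f(t)$ of the lattice frequency $\bar\omega_{\rm L}$ displaces atoms held at a distance $L$ from the mirror. They see the clock laser, of frequency $\omega_{\rm p}$, with an extra phase $\varphi=\omega_{\rm p}Lf/\bar\omega_{\rm L}c$. A rotation by $\varphi$ about the third axis turns the spin Hamiltonian of Ref.~\cite{Yin} into
\begin{equation}
\hat H_{\bn}=\frac{\delta}{2}\hat\sigma^{(3)}+\frac{g_{\bn}}{2}\left[u(t)\hat\sigma^++u^*(t)\hat\sigma^-\right],
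\label{H}
\end{equation}
where $\delta$ is the detuning and $u=e^{i\varphi}$. We allow any measurable $u$ with $|u|\le1$. The coupling $g_{\bn}$ depends on the motional state $\bn$ and obeys $|g_{\bn}|\le g_0$ \cite{Blatt}. Brackets $\langle\cdot\rangle$ denote the average over $\bn$, whose distribution is arbitrary. At zero temperature the coupling is uniform, and we then write $g_{\bn}=g_0$.

The atoms start in $|g\rangle$, and the excited fraction $P(\delta)=\langle P_{\bn}(\delta)\rangle$ is measured at time $T$. The FI per atom is \cite{Pezze}
\begin{equation}
F(\delta)=\frac{(\partial_\delta P)^2}{P(1-P)},
\end{equation}
extended by continuity where $P=0$ or $1$. The best undriven value found in Ref.~\cite{Yin} at zero temperature is that of a $\pi$ pulse, $4T^2/\pi^2$.

Let $\ws$ be the band spacing, $\Ts=2\pi/\ws$ the driving period and $M=T/\Ts$, which we take to be an even integer. We define the sensitivity $F_k$ of the $k$th FB as the maximum of $F$ over $|\delta-k\ws|\le\ws/4$. For $N$ consecutive bands with $|k|\le N/2$, the best common sensitivity is
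\begin{equation}
\mathcal F_N=\sup_u\,\min_k F_k .
\end{equation}

\textit{Sum rule for the Rabi spectrum.} Consider one atom with coupling $g$, driven for a time $t$. Write its excitation probability as $\sin^2[\theta(\delta)/2]$, with flip angle $0\le\theta\le\pi$. For any bounded $u$ and any distinct detunings $\delta_1,\dots,\delta_N$, we prove in Sec.~S1 that
\begin{equation}
\sum_{k=1}^N\theta(\delta_k)^2\le(t+\tau)\,g^2\!\int_0^t|u|^2dt' .
\label{sum}
\end{equation}
Here one may take
\begin{equation}
\tau=\begin{cases}
0 & \text{if } N=1,\\
\Ts & \text{if all }\delta_j-\delta_k\in\ws\mathbb Z,\\
8\pi/\Delta & \text{if }|\delta_j-\delta_k|\ge\Delta\text{ for }j\ne k.
\end{cases}
\label{tau}
\end{equation}
The time $\tau$ does not grow with $N$ or $g$. For small angles, $\theta$ is the modulus of a Fourier transform and Eq.~(\ref{sum}) is a form of the large sieve inequality \cite{Montgomery}. What we need is that it survives at all angles with coefficient one in front of $t$.

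The proof uses the Shinnar--Le Roux description of a pulse by polynomials \cite{Pauly} and the known formula for its energy \cite{Epstein}. We filter the excitation amplitude around each $\delta_k$ and rebuild a pulse from each filtered amplitude. The $k$th pulse lasts $t+\tau$ and reproduces $\theta(\delta_k)$. By convexity, the $N$ pulses together need no more energy than the original one.

\textit{Sensitivity limit.} A detuning acts only on the transverse part of the Bloch vector. This part must be created at the start of the probe and converted into population at the end, and Eq.~(\ref{sum}) limits the speed of both steps. The resulting effective probe time is
\begin{align}
S(G,T)&=2\int_0^{T/2}\sin\left[\min\left(Gt,\tfrac\pi2\right)\right]dt\nonumber\\
&=\begin{cases}(4/G)\sin^2(GT/4), & GT\le\pi,\\ T-(\pi-2)/G, & GT\ge\pi,\end{cases}
\label{S}
\end{align}
with $S(-G,T)=S(G,T)$. In Sec.~S2 we prove that every modulation obeys
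\begin{equation}
\frac1N\sum_{k=1}^NF(\delta_k)\le\left\langle S^2\!\left(\frac{g_{\bn}}{\sqrt N},\,T+\tau\right)\right\rangle .
\label{bound}
\end{equation}
The maxima that define the $F_k$ are at least $\ws/2$ apart, so the right side bounds $\mathcal F_N$ with $\tau=8\Ts$. Since $S\le|G|T^2/4$, the total over any number of bands is at most $\langle g_{\bn}^2\rangle(T+\tau)^4/16$.

\textit{Optimal driving.} We take $u(t)=s(t)p(t)$, where $p$ has period $\Ts$ and $s=\pm1$ is constant within each period. Given $t_1\le T/2$, we set $s=+1$ in the first $\lfloor t_1/\Ts\rfloor$ periods and $s=-1$ in the last $\lfloor t_1/\Ts\rfloor$ periods. In between, the signs alternate as $+,-,\dots,+,-$. The accumulated area then follows
\begin{equation}
\ell(t)=\min(t,\,T-t,\,t_1).
\end{equation}
Each FB thus undergoes a Ramsey sequence, although the laser is never switched off. For $t_1=T/2$ it undergoes a rotary echo \cite{Solomon}. The weight of the $k$th FB is $c_k=\Ts^{-1}\int_0^{\Ts}p\,e^{ik\ws t}dt$, and we define
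\begin{equation}
\Sigma^2(\kappa)=\left\langle\left[\int_0^T\sin\big(\kappa g_{\bn}\ell(t)\big)\,dt\right]^2\right\rangle .
\label{Sigma}
\end{equation}
For a fixed bounded $p$, we show in Sec.~S3 that
\begin{equation}
\liminf_{M\to\infty}F_k\ge\Sigma^2(|c_k|).
\label{fixed}
\end{equation}
At the band center the second pulse undoes the first for every $g_{\bn}$. For this reason the contributions of the motional states add without loss in Eq.~(\ref{Sigma}), although the readout does not resolve them.

To spread the coupling evenly we use a quadratic phase, a classical way to obtain a flat spectrum \cite{Schroeder}. For $0\le t\le\Ts$ let
\begin{equation}
p(t)=e^{-i\pi Q(t/\Ts-1/2)^2},\qquad Q=N+N^{3/4},
\label{chirp}
\end{equation}
and choose $t_1=\min(T/2,\pi\sqrt N/2g_0)$. This is a pure phase modulation. Comparing it with Eq.~(\ref{bound}) gives our main result. Let $N\ge2$ and $x=g_0T/\sqrt N$. If the coupling is uniform, or if $x\le\pi$ at any temperature, then
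\begin{equation}
\frac{\mathcal F_N}{T^2}=\frac{\langle S^2(g_{\bn}/\sqrt N,T)\rangle}{T^2}
+O\!\left(\frac1{N^{1/4}}+\sqrt{\frac{\ln N}{M}}\right),
\label{main}
\end{equation}
where the implied constant depends only on $x$.

We note three consequences for uniform coupling, in the limit where the error vanishes. (i) All $N$ bands can keep the undriven optimum $4T^2/\pi^2$ if and only if $g_0T\ge\pi\sqrt N$. This is the exact range in which the sensitivity need not be depleted. (ii) Above the threshold, every band gains the factor $(\pi^2/4)[1-(\pi-2)/x]^2$, and no modulation gives all of them more. (iii) Only $M\gg\ln N$ periods are needed. The ratio $g_0/\ws=x\sqrt N/2\pi M$ may therefore diverge, whereas the theory of Ref.~\cite{Yin} assumes that it is small.

Two cases are exact at finite $N$, under the same condition on the coupling. For one line, the drive $u=d\ell/dt$ gives $\mathcal F_1=\langle S^2(g_{\bn},T)\rangle$ with no error term. For a clock whose amplitude is also modulated \cite{Lu}, suppose that only the mean of $|u|^2$ over each period is limited to one. The optimum then tends to $\langle S^2(g_{\bn}/\sqrt N,T)\rangle$ as $M\to\infty$ for every $N$, and it is reached with $p=N^{-1/2}\sum_ke^{-ik\ws t}$.

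\textit{Application to the strontium clock.} For the three central bands the monochromatic drive $p=e^{2iA\sin\ws t}$ of Ref.~\cite{Yin} is already close to optimal, once the signs $s(t)$ are added. At $A=0.717$ it has $|c_0|\simeq|c_{\pm1}|\simeq0.548$, compared with the ideal $1/\sqrt3\simeq0.577$. Table~\ref{tab} evaluates our formulas for $T=150$ ms and $g_0/2\pi=12$ Hz, the larger coupling used there. At zero temperature this drive is within $3\%$ of the upper bound and about $1.64$ times the best undriven value. For the thermal sample, all three bands exceed the best undriven value by at least a third.

\begin{table}[t]
\caption{Optimal FI in units of $10^{-3}\,{\rm s}^2$ (Sec.~S4). The undriven values are the maxima over $g_0$ quoted in Ref.~\cite{Yin}. Ranges are lower and upper bounds. The last column refers to $M\to\infty$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
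 & Undriven & $\mathcal F_1$ & $\mathcal F_3$\\ \hline
Zero temperature & 9.1 & 18.2 & 14.9--15.4\\
Thermal sample & 5.2 & 8.8--16.1 & 7.0--12.0
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Conclusions and Outlook.} We have bounded the sensitivity of a modulated OLC for every drive and found modulations that attain the bound asymptotically on all bands at once. We have only two-sided bounds for a thermal sample with $g_0T>\pi\sqrt N$, and for pure phase modulation at fixed $N\ge2$. Our error estimates for the construction are also too weak to be quantitative at the $M\lesssim15$ of Ref.~\cite{Yin}. The model omits motional sidebands, the differential light shift, and laser and detection noise. Detection background deserves particular study, because the optimal working point lies near a dark fringe. An experimental test would require adding $\pi$ phase steps of the clock laser to the existing lattice modulation.

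\begin{thebibliography}{99}
\bibitem{Eckardt} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{Yin} M.-J. Yin, T. Wang, X.-T. Lu, T. Li, Y.-B. Wang, X.-F. Zhang, W.-D. Li, A. Smerzi, and H. Chang, Chin. Phys. Lett. \textbf{38}, 073201 (2021), arXiv:2007.00851.
\bibitem{Lu} X.-T. Lu \textit{et al.}, Phys. Rev. Lett. \textbf{127}, 033601 (2021).
\bibitem{Shallow} M.-J. Yin \textit{et al.}, Phys. Rev. Lett. \textbf{128}, 073603 (2022).
\bibitem{OuYang} D.-Y. Ou-Yang \textit{et al.}, arXiv:2401.09933.
\bibitem{Vibration} M. Yin, R. Wang, R. Zhou, X. Qiao, and S. Zhang, arXiv:2601.14995.
\bibitem{Ramsey} N. F. Ramsey, Phys. Rev. \textbf{78}, 695 (1950).
\bibitem{Ansel} Q. Ansel, E. Dionis, and D. Sugny, arXiv:2306.10735.
\bibitem{Herb} K. Herb and C. L. Degen, Phys. Rev. Lett. \textbf{133}, 210802 (2024).
\bibitem{Lin} C. Lin, Q. Ding, and Y. Ma, arXiv:2508.13405.
\bibitem{Polloreno} A. M. Polloreno \textit{et al.}, Phys. Rev. Applied \textbf{19}, 014029 (2023); A. M. Polloreno and G. Smith, arXiv:2601.19816.
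\bibitem{Chen} B. Chen, A. Coladangelo, J. Li, and H. Zhang, arXiv:2611.15057.
\bibitem{Blatt} S. Blatt \textit{et al.}, Phys. Rev. A \textbf{80}, 052703 (2009).
\bibitem{Pezze} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. \textbf{90}, 035005 (2018).
\bibitem{Montgomery} H. L. Montgomery, Bull. Am. Math. Soc. \textbf{84}, 547 (1978).
\bibitem{Pauly} J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, IEEE Trans. Med. Imaging \textbf{10}, 53 (1991).
\bibitem{Epstein} C. L. Epstein, J. Magn. Reson. \textbf{167}, 185 (2004); P. Le Roux and R. F. Schulte, Proc. Intl. Soc. Mag. Reson. Med. \textbf{15}, 1673 (2007).
\bibitem{Solomon} I. Solomon, Phys. Rev. Lett. \textbf{2}, 301 (1959); for its use in sensing see C. D. Aiello, M. Hirose, and P. Cappellaro, Nat. Commun. \textbf{4}, 1419 (2013).
\bibitem{Schroeder} M. R. Schroeder, IEEE Trans. Inf. Theory \textbf{16}, 85 (1970).
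\bibitem{CFG} E. J. Cand\`es and C. Fernandez-Granda, Commun. Pure Appl. Math. \textbf{67}, 906 (2014), Theorem 1.2 and Proposition 2.1.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\textbf{Supplementary Material of\\ ``Optimal Sensitivity of a Floquet Engineered Optical Lattice Clock''}}
\end{center}

\section*{S1. Proof of the sum rule.}
We write $\oint$ for the average over the unit circle $|z|=1$. The polynomial representation, its inversion and the energy formula in Secs.~S1.1 and S1.2 are known \cite{Pauly,Epstein}. We derive them in the form needed here.

\subsection*{S1.1 Pulses as polynomials.}
Consider $m$ instantaneous kicks separated by free evolutions of duration $h$. In the basis $(|g\rangle,|e\rangle)$, and up to a global phase, these are
\begin{equation}
R_j=\begin{pmatrix}\xi_j&-\zeta_j^*\\ \zeta_j&\xi_j\end{pmatrix},\qquad
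D=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad z=e^{-i\delta h},
\end{equation}
where $\xi_j=\cos(\alpha_j/2)$, $|\zeta_j|=\sin(\alpha_j/2)$ and $0\le\alpha_j<\pi$. The final state is
\begin{equation}
(a(z),b(z))^{\rm T}=R_mD\cdots R_2DR_1(1,0)^{\rm T}.
\end{equation}
Thus $a$ and $b$ are polynomials of degree at most $m-1$, with $|a|^2+|b|^2=1$ on the circle. The flip angle is $\theta=2\arcsin|b|$. Setting $z=0$ gives $a(0)=\prod_j\cos(\alpha_j/2)>0$. Jensen's formula then yields
\begin{equation}
-\oint\ln(1-|b|^2)=-\oint\ln|a|^2\le-2\sum_j\ln\cos(\alpha_j/2),
\label{energy}
\end{equation}
with equality if $a$ has no zeros in $|z|<1$.

\subsection*{S1.2 The flip angle at one detuning.}
Let $b$ now be \emph{any} polynomial of degree at most $m-1$ with $|b|\le1$ and $|b|\not\equiv1$ on the circle. We claim that at every point $z_0$ of the circle
\begin{equation}
\big(2\arcsin|b(z_0)|\big)^2\le-4m\oint\ln(1-|b|^2).
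\label{one}
\end{equation}
By the Fej\'er--Riesz theorem, $1-|b|^2=|a|^2$ on the circle for a polynomial $a$ of degree at most $m-1$, with $a(0)>0$ and no zeros in $|z|<1$.

Every pair with these degrees, $|a|^2+|b|^2=1$ and $a(0)>0$ is produced by $m$ kicks. This is clear for $m=1$. For $m\ge2$, let $r=(a(0)^2+|b(0)|^2)^{1/2}$ and let $R$ be the kick with $\xi=a(0)/r$, $\zeta=b(0)/r$. Then
\begin{equation}
R^{-1}\begin{pmatrix}a\\ b\end{pmatrix}=\begin{pmatrix}\xi a+\zeta^*b\\ \xi b-\zeta a\end{pmatrix}=\begin{pmatrix}\tilde a\\ z\tilde b\end{pmatrix},
\end{equation}
where $\tilde b$ is a polynomial because the second entry vanishes at $z=0$. The coefficient of $z^{m-1}$ in $r\tilde a$ equals that of $z^{m-1}$ in $|a|^2+|b|^2$, which is zero. So $\tilde a$ and $\tilde b$ have degree at most $m-2$. They are normalized on the circle and $\tilde a(0)=r>0$, so induction applies.

Each kick changes the polar angle of the Bloch vector by at most $\alpha_j$, and free evolution does not change it. Using the Cauchy--Schwarz inequality and $\alpha^2\le-8\ln\cos(\alpha/2)$, we find
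\begin{equation}
\theta(z_0)^2\le\Big(\sum_j\alpha_j\Big)^2\le m\sum_j\alpha_j^2\le-8m\sum_j\ln\cos(\alpha_j/2).
\end{equation}
The equality case of Eq.~(\ref{energy}) gives Eq.~(\ref{one}).

\subsection*{S1.3 Separation of the bands.}
Let $z_k=e^{-i\delta_kh}$. Suppose that polynomials $w_k$ of degree at most $d$ satisfy
\begin{equation}
|w_k(z_k)|=1,\qquad \sum_k|w_k(z)|^2\le1\quad\text{for }|z|=1 .
\label{filter}
\end{equation}
Let $b$ be produced by $m$ kicks of angles $\alpha_j$. The product $bw_k$ has degree at most $m+d-1$ and the same modulus as $b$ at $z_k$. Its modulus is at most one, and is not identically one because $a\not\equiv0$. We may therefore apply Eq.~(\ref{one}) to it:
\begin{equation}
\theta(\delta_k)^2\le-4(m+d)\oint\ln(1-|w_k|^2|b|^2)\le-4(m+d)\oint|w_k|^2\ln(1-|b|^2).
\end{equation}
The second step holds because $-\ln(1-y)$ is convex and vanishes at $y=0$. Summing over $k$ and using Eqs.~(\ref{filter}) and (\ref{energy}),
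\begin{equation}
\sum_k\theta(\delta_k)^2\le-8(m+d)\sum_j\ln\cos(\alpha_j/2).
\label{discrete}
\end{equation}

We now construct filters with $dh\le\tau$, for a sequence of steps $h\to0$, in each case of Eq.~(\ref{tau}). For $N=1$ take $w_1=1$.

If the detunings differ by multiples of $\ws$, take $h=\Ts/(d+1)$ and
\begin{equation}
w_k(z)=\frac1{d+1}\sum_{l=0}^{d}(z/z_k)^l .
\end{equation}
For large $d$ the ratios $z_k/z_1$ are distinct $(d+1)$th roots of unity. The vectors $(z_k^l)_{l=0}^d/\sqrt{d+1}$ are then orthonormal, and Bessel's inequality gives Eq.~(\ref{filter}).

For general detunings we use the following result of Cand\`es and Fernandez-Granda \cite{CFG}. Let $n\ge128$, and let the points $z_k$ of the circle have mutual angular distances at least $4\pi/n$. Then for any numbers $\mu_k$ of modulus one there is a trigonometric polynomial $q_\mu(z)=\sum_{|l|\le n}q_lz^l$ with $q_\mu(z_k)=\mu_k$ and $|q_\mu|\le1$ on the circle. The hypothesis holds for $h=4\pi/(n\Delta)$ and large $n$. Set
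\begin{equation}
w_k(z)=z^n\,2^{-N}\sum_{\mu\in\{\pm1\}^N}\mu_k\,q_\mu(z).
\end{equation}
Then $|w_k(z_k)|=1$. The functions $\mu\mapsto\mu_k$ are orthonormal for the uniform average over signs, so Bessel's inequality gives $\sum_k|w_k|^2\le2^{-N}\sum_\mu|q_\mu|^2\le1$. The degree is at most $d=2n$, and $dh=8\pi/\Delta$.

\subsection*{S1.4 The continuum limit.}
Extend $u$ by zero beyond $t$ and let $m=\lceil t/h\rceil$. Take $R_j=\exp[-i(\gamma_j\hat\sigma^++\gamma_j^*\hat\sigma^-)/2]$ with $\gamma_j=g\int_{(j-1)h}^{jh}u\,dt'$, so that $\alpha_j=|\gamma_j|=O(h)$. At fixed $\delta$, both $R_je^{-i\delta h\hat\sigma^{(3)}/2}$ and the exact propagator of the $j$th step equal $1-i\int\hat H\,dt'+O(h^2)$. The total error is $O(h)$, so the flip angles converge to the exact ones. Moreover,
\begin{equation}
-8\sum_j\ln\cos(\alpha_j/2)=[1+O(h^2)]\sum_j\alpha_j^2\le[1+O(h^2)]\,hg^2\int_0^t|u|^2dt' ,
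\end{equation}
and $(m+d)h\le t+h+\tau$. Letting $h\to0$ in Eq.~(\ref{discrete}) proves Eq.~(\ref{sum}).

\section*{S2. Upper bound on the Fisher information.}
Fix $\bn$ and $\delta$. Let $\mathcal R(t,t')$ be the rotation of the Bloch sphere from time $t'$ to time $t$, and let $\mathbf z$ be the Bloch vector of $|g\rangle$. Define
\begin{equation}
\mathbf r(t)=\mathcal R(t,0)\mathbf z,\qquad \mathbf m(t)=\mathcal R(T,t)^{-1}\mathbf z .
\end{equation}
Their angles with $\mathbf z$ are the flip angles $\theta_{[0,t]}$ and $\theta_{[t,T]}$ of the two parts of the pulse. At all times $\mathbf m\cdot\mathbf r=1-2P_{\bn}$, and hence $|\mathbf r\times\mathbf m|=2\sqrt{P_{\bn}(1-P_{\bn})}$. Differentiating the propagator with respect to $\delta$ gives
\begin{equation}
2|\partial_\delta P_{\bn}|=\left|\int_0^T\mathbf z\cdot(\mathbf r\times\mathbf m)\,dt\right| .
\end{equation}
A unit vector orthogonal to $\mathbf r$ has a component along $\mathbf z$ of modulus at most $\sin\theta_{[0,t]}$, and likewise for $\mathbf m$. Therefore
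\begin{equation}
|\partial_\delta P_{\bn}|\le\sqrt{P_{\bn}(1-P_{\bn})}\,\Lambda_{\bn},\qquad
\Lambda_{\bn}(\delta)=\int_0^{T/2}\left(\sin\theta_{[0,t]}+\sin\theta_{[T-t,T]}\right)dt\le T .
\end{equation}
The Cauchy--Schwarz inequality and the concavity of $P(1-P)$ give $(\partial_\delta P)^2\le P(1-P)\langle\Lambda_{\bn}^2\rangle$, that is,
\begin{equation}
F(\delta)\le\langle\Lambda_{\bn}^2(\delta)\rangle .
\label{FL}
\end{equation}
Since $P$ is analytic in $\delta$, the points with $P=0$ or $1$ are isolated, and Eq.~(\ref{FL}) extends to them by continuity. (If $P$ is constant we set $F=0$.)

Let $G=|g_{\bn}|/\sqrt N$. For any part of the pulse of duration $t$, Eq.~(\ref{sum}) gives
\begin{equation}
\frac1N\sum_k\theta(\delta_k)^2\le G^2t(t+\tau)\le G^2(t+\tau/2)^2 .
\label{rms}
\end{equation}
The function $\Phi(y)=\sin^2[\min(\sqrt y,\pi/2)]$ is nondecreasing and concave, because its derivative $\sin(2\sqrt y)/2\sqrt y$ decreases to zero at $y=\pi^2/4$. Also $\sin^2\theta\le\Phi(\theta^2)$. By Jensen's inequality, the root mean square of $\sin\theta(\delta_k)$ over $k$ is at most $\sin[\min(G(t+\tau/2),\pi/2)]$. Minkowski's integral inequality now gives
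\begin{equation}
\Big[\frac1N\sum_k\Lambda_{\bn}^2(\delta_k)\Big]^{1/2}\le2\int_0^{T/2}\sin\left[\min\left(G(t+\tau/2),\tfrac\pi2\right)\right]dt\le S(G,T+\tau).
\end{equation}
Squaring, averaging over $\bn$ and using Eq.~(\ref{FL}) proves Eq.~(\ref{bound}). Since $\partial_TS\le1$, it follows that
\begin{equation}
\sqrt{\mathcal F_N}\le\langle S^2(g_{\bn}/\sqrt N,T)\rangle^{1/2}+8T/M .
\label{upper}
\end{equation}

Suppose instead that $u$ is bounded and only the mean of $|u|^2$ over each period is limited to one. Then $\int|u|^2\le t+\Ts$ on $[0,t]$ and on $[T-t,T]$. In Eq.~(\ref{rms}) the product $t(t+\tau)$ becomes $(t+\Ts)(t+\tau)\le[t+(\tau+\Ts)/2]^2$. So Eq.~(\ref{bound}) holds with $\tau+\Ts$ in place of $\tau$.

\section*{S3. Analysis of the optimal driving.}
\subsection*{S3.1 From one period to the Fisher information.}
Put $\delta=k\ws+\epsilon$. In the frame rotating at $k\ws$ the Hamiltonian is $\epsilon\hat\sigma^{(3)}/2+s(t)H_k(t)$. The periodic operator $H_k$ and its mean are
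\begin{equation}
H_k(t)=\frac{g_{\bn}}2\left[p(t)e^{ik\ws t}\hat\sigma^++{\rm h.c.}\right],\qquad \bar H_k=\frac{g_{\bn}}2\left[c_k\hat\sigma^++{\rm h.c.}\right].
\end{equation}
Let $U_\pm(t)$ be the propagator of $\pm H_k$. Assume that, in operator norm, for all $\bn$ and $0\le t\le\Ts$,
\begin{equation}
\|U_\pm(t)-1\|\le\rho_0,\qquad \Ts\|\bar H_k\|\le\rho_0,\qquad \|U_\pm(\Ts)-e^{\mp i\Ts\bar H_k}\|\le\rho_1 .
\label{period}
\end{equation}
Let $U(t)$ be the full propagator at $\epsilon=0$. By construction, $\tilde\ell(t)=\int_0^ts\,dt'$ differs from $\ell(t)$ by at most $\Ts$. Errors of unitary factors add, so $U(j\Ts)$ is within $j\rho_1$ of $e^{-i\tilde\ell(j\Ts)\bar H_k}$. During the next period $U$ changes by at most $\rho_0$, and $|\ell(t)-\tilde\ell(j\Ts)|\le2\Ts$. Hence, for $0\le t\le T$,
\begin{equation}
\|U(t)-U_0(t)\|\le\rho\equiv3\rho_0+M\rho_1,\qquad U_0(t)=e^{-i\ell(t)\bar H_k},\qquad U_0(T)=1 .
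\end{equation}

The propagator at offset $\epsilon>0$ is
\begin{equation}
U(T)\left[1-\frac{i\epsilon}2\int_0^TU^\dagger\hat\sigma^{(3)}U\,dt+\mathcal E\right],\qquad\|\mathcal E\|\le\frac{\epsilon^2T^2}8 ,
\label{dyson}
\end{equation}
where the bracket is unitary. The matrix element $\langle e|U_0^\dagger\hat\sigma^{(3)}U_0|g\rangle$ equals $\sin(|c_k|g_{\bn}\ell(t))$ times a constant phase. Replacing $U_0$ by $U$ changes it by at most $2\rho$. Now $\sqrt P$ is the root mean square over $\bn$ of the excitation amplitude, so the triangle inequality gives
\begin{equation}
2\sqrt{P(k\ws+\epsilon)}\ge\epsilon\,\Sigma(|c_k|)-2\epsilon\rho T-\frac{\epsilon^2T^2}4-2\rho,\qquad 2\sqrt{P(k\ws)}\le2\rho .
\end{equation}
The function $\sqrt P$ is Lipschitz, and $\sqrt F\ge2|\partial_\delta\sqrt P|$ almost everywhere. The maximum of $\sqrt F$ on $[k\ws,k\ws+\epsilon]$ is therefore at least the mean slope of $2\sqrt P$ there. Choose $\epsilon=4\sqrt\rho/T$, which is less than $\ws/4$ when $\rho\le1$ and $M\ge4$. We obtain
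\begin{equation}
\sqrt{F_k}\ge\Sigma(|c_k|)-2T(\sqrt\rho+\rho).
\label{lower}
\end{equation}

Finally, let $t_1=\min(T/2,\pi\sqrt N/2g_0)$. Suppose that the coupling is uniform or that $x\le\pi$. Then $|g_{\bn}|\ell(t)/\sqrt N=\min(|g_{\bn}|t/\sqrt N,\pi/2)$ for $t\le T/2$ and all $\bn$. Comparing Eqs.~(\ref{S}) and (\ref{Sigma}),
\begin{equation}
\Sigma^2(N^{-1/2})=\langle S^2(g_{\bn}/\sqrt N,T)\rangle .
\label{match}
\end{equation}

\subsection*{S3.2 A fixed periodic profile.}
Let $\beta_0=g_0\Ts\sup|p|$. Both $U_\pm(\Ts)$ and $e^{\mp i\Ts\bar H_k}$ are within $\beta_0^2/8$ of $1\mp i\Ts\bar H_k$. So Eq.~(\ref{period}) holds with $\rho_0=\beta_0/2$ and $\rho_1=\beta_0^2/4$. At fixed $g_0$ and $T$ we have $\rho=O(1/M)$, and Eq.~(\ref{lower}) proves Eq.~(\ref{fixed}).

The profile $p=N^{-1/2}\sum_ke^{-ik\ws t}$ has mean square one and $c_k=N^{-1/2}$. By Eq.~(\ref{match}), it meets the upper bound at the end of Sec.~S2 as $M\to\infty$.

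For $N=1$ and $u=d\ell/dt$, we have $U=U_0$ exactly, with $c_0=1$. Equation~(\ref{dyson}) gives $P=\delta^2\Sigma^2(1)/4+O(\delta^3)$, so $F(0)=\Sigma^2(1)$. By Eq.~(\ref{match}), this is equality in Eq.~(\ref{bound}) with $\tau=0$.

\subsection*{S3.3 The periodic chirp.}
The estimate of Sec.~S3.2 would require $M\gg N$. For the chirp we can do better, because each band is resonant only briefly. Let $y=t/\Ts-1/2$ and $y_k=k/Q$. Up to a constant phase, $p\,e^{ik\ws t}=e^{-i\pi Q(y-y_k)^2}$. For $y\ge0$ define $W(y)=\int_y^\infty e^{-i\pi Qv^2}dv$. Rotating the contour to $v=y+re^{-i\pi/4}$ gives
\begin{equation}
|W(y)|\le\int_0^\infty e^{-\pi Qr^2-\sqrt2\pi Qyr}dr\le\overline W(y)\equiv\min\left(\frac1{2\sqrt Q},\frac1{\sqrt2\pi Qy}\right).
\end{equation}
The Fresnel integral over the whole line has modulus $Q^{-1/2}$. The coefficient $c_k$ omits two tails, each starting at a distance at least $(Q-N)/2Q$ from $y_k$. Together they are at most $2\sqrt2/[\pi(Q-N)]<N^{-3/4}$. Since $0\le N^{-1/2}-Q^{-1/2}\le N^{-3/4}/2$ and $g_0t_1\le\pi\sqrt N/2$, we find
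\begin{equation}
\big||c_k|-N^{-1/2}\big|\le\tfrac32N^{-3/4},\qquad
\big|\Sigma(|c_k|)-\Sigma(N^{-1/2})\big|\le\tfrac{3\pi}4\,TN^{-1/4}.
\label{flat}
\end{equation}

It remains to verify Eq.~(\ref{period}). Let $\beta=g_0\Ts/\sqrt Q\le x/M$ and $\mathcal H=\pm\Ts H_k$. Then $i\partial_yU_\pm=\mathcal HU_\pm$ and $\|\mathcal H\|\le\beta\sqrt Q/2$. Continue the quadratic phase to all $y$, and define $K(y)=\int_{-\infty}^y\mathcal H$ for $y<y_k$ and $K(y)=-\int_y^\infty\mathcal H$ for $y>y_k$. On either side $\partial_yK=\mathcal H$, and
\begin{equation}
\|K(y)\|\le\tfrac12\beta\sqrt Q\;\overline W(|y-y_k|)\le\beta/4 .
\end{equation}
Because $\overline W$ is nonincreasing,
\begin{equation}
\int_{-1/2}^{1/2}\|K\|\|\mathcal H\|\,dy\le\frac{\beta^2Q}2\int_0^{1/2}\overline W\,dy
=\frac{\beta^2}{2\sqrt2\pi}\left(1+\ln\frac{\pi\sqrt Q}{2\sqrt2}\right)\equiv Y .
\end{equation}
For $X=U_\pm$ or $X=U_\pm-1$, integration by parts on each side of $y_k$ gives
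\begin{equation}
-i\int_{-1/2}^y\mathcal HX\,dy'=-i[KX]+\int_{-1/2}^yK\mathcal HU_\pm\,dy',
\end{equation}
where $[KX]$ consists of at most four boundary terms.

With $X=U_\pm$ the left side is $U_\pm-1$, so $\|U_\pm-1\|\le\beta+Y$. The same four terms with $X=1$ give $\Ts\|\bar H_k\|\le\beta$. With $X=U_\pm-1$ and $y=1/2$, the left side is $U_\pm(\Ts)-1\pm i\Ts\bar H_k$. The boundary term at $-1/2$ now vanishes, so the norm is at most $\frac34\beta(\beta+Y)+Y$. Also $e^{\mp i\Ts\bar H_k}$ is within $\beta^2/2$ of $1\mp i\Ts\bar H_k$. Thus Eq.~(\ref{period}) holds for all $N$ bands with
\begin{equation}
\rho_0=\beta+Y,\qquad\rho_1=\tfrac34\beta(\beta+Y)+Y+\tfrac12\beta^2 .
\end{equation}
It follows that $\rho=O(\ln N/M)$, with a constant depending only on $x$. If $\rho\le1$ and $M\ge4$, Eqs.~(\ref{lower}), (\ref{match}) and (\ref{flat}) give the lower bound in Eq.~(\ref{main}), and Eq.~(\ref{upper}) gives the upper bound. Otherwise the error term in Eq.~(\ref{main}) is bounded away from zero, and the claim follows from $\mathcal F_N\le T^2$ and $S\le T$.

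\section*{S4. Evaluation for the strontium clock.}
We use the couplings and Boltzmann weights of the main text of Ref.~\cite{Yin},
\begin{equation}
g_{\bn}=g_0\prod_{i=z,r}e^{-\eta_i^2/2}L_{n_i}(\eta_i^2),\qquad q(\bn)=\prod_{i=z,r}(1-Z_i)Z_i^{n_i}.
\end{equation}
That work reports trap frequencies of $64.8$ kHz and $250$ Hz, temperatures of $2.96\,\mu$K and $3.68\,\mu$K, and a misalignment of $9$ mrad. These give $\eta_z^2\simeq0.0726$, $\eta_r^2\simeq1.525\times10^{-3}$, $Z_z\simeq e^{-1.05}$ and $Z_r\simeq e^{-0.00326}$. The generating function of the Laguerre polynomials and the Hille--Hardy formula yield
\begin{equation}
\bar g\equiv\langle g_{\bn}\rangle=g_0\prod_i\exp\left[-\frac{\eta_i^2}2\frac{1+Z_i}{1-Z_i}\right]\simeq0.581\,g_0,\qquad
1+V\equiv\frac{\langle g_{\bn}^2\rangle}{\bar g^2}=\prod_iI_0\!\left(\frac{2\eta_i^2\sqrt{Z_i}}{1-Z_i}\right)\simeq1.236,
\end{equation}
where $I_0$ is the modified Bessel function.

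For a band of weight $\kappa$ choose $t_1=\pi/(2\kappa\bar g)$, assumed to be at most $T/2$. Taylor's theorem gives $\langle\sin(\kappa g_{\bn}\ell)\rangle\ge\sin(\kappa\bar g\ell)-V(\kappa\bar g\ell)^2/2$, and $\int_0^T\ell^2dt=t_1^2(T-4t_1/3)$. A root mean square is at least the mean, so
\begin{equation}
\Sigma(\kappa)\ge S(\kappa\bar g,T)-\frac{\pi^2V}8\left(T-\frac{4t_1}3\right).
\label{thlow}
\end{equation}
In the other direction, the Jensen and Minkowski steps of Sec.~S2, applied to the average over $\bn$, give
\begin{equation}
\langle S^2(g_{\bn}/\sqrt N,T)\rangle\le S^2\big(\bar g\sqrt{(1+V)/N},\,T\big).
\label{thup}
\end{equation}
Table~\ref{tab} follows from Eqs.~(\ref{thlow}) and (\ref{thup}), with $\kappa=1$ for $N=1$ and $\kappa=0.548$ for $N=3$. For the thermal sample these choices give $t_1\simeq36$ ms and $65$ ms, both less than $T/2$. At zero temperature $\bar g=g_0$ and $V=0$.

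\end{document}
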